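\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\own}{w_{\rm own}}
\newcommand{\net}{w_{\rm net}}

\begin{document}

\title{Exact Phase Boundary and Cascade of Error-driven Transitions in a Competitive Population on a Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the exact boundary at which transmission errors break the temporal symmetry of a large population playing the Minority Game on a random network. The boundary has a closed form and is independent of the memory $m$. For $m=1$ and two strategies per agent we obtain the complete phase diagram. It contains four transitions rather than one, a re-entrant freezing probability, and a `ferrimagnetic' state of period four. For general $m$ and high connectivity, periodic states appear through a cascade of $2^m$ stages.
\end{abstract}

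\maketitle

Populations that compete for a scarce resource can organize themselves in time, even though no member intends this. The El Farol problem \cite{Arthur} and its binary version, the Minority Game (MG) \cite{CZ}, are the standard settings in which to study such organization. When the agents' memory is short, the MG is anti-persistent: the outcome following a given history tends to reverse at the next visit \cite{Savit}, and the game traces Eulerian trails through the space of histories \cite{Jefferies}. This regime has been treated exactly for a population containing every possible agent \cite{Acosta}, and has been described by Markov chains \cite{WW}.

Choe, Johnson and Hui \cite{CJH} found that errors in the information passed along a network destroy this regime. Their simulations, with memory $m=1$ and $S=2$ strategies per agent, show the outcome series becoming either frozen or alternating. Their Crowd-Anticrowd calculation approximates the transition line, but it presupposes Eulerian dynamics and cannot predict which state replaces them. Lo {\em et al.} \cite{Lo} included tied scores in the theory of the error-free network, again assuming anti-persistence. Zhong {\em et al.} \cite{Zhong} observed similar ordered series in an unconnected population with contrarians, and estimated the crossover. Where exactly does the error-driven transition lie, and what lies beyond it?

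Here we answer these questions for large populations, without assuming any form for the outcome series. We obtain the phase boundary for every $m$ and $S\ge2$, and prove that it does not depend on $m$. At the parameters of Ref.~\cite{CJH} we find every long-time state and its probability, including two states not reported there. We then show how periodic order develops at larger $m$.

The model is that of Ref.~\cite{CJH}. An odd number $N$ of agents occupy a fixed network, in which each link is present independently with probability $p=c/N$, with $c>0$ fixed. The history $\mu$ lists the last $m$ outcomes and takes $P=2^m$ values. Each agent holds $S\ge2$ strategies $a\in\{\pm1\}^P$, drawn independently and uniformly. We call the network and the strategies the {\em disorder}. Scores start at zero and the first history is uniformly random.

At each timestep, an agent picks uniformly among the top-scoring strategies held by itself and its neighbors. It takes the prescribed action $a^\mu$ if its own best score strictly exceeds those of all its neighbors, or if it is isolated. Otherwise that action is reversed with probability $q$. Errors therefore also affect agents who tie with a neighbor, as in Eq.~(9) of Ref.~\cite{CJH}; our thresholds refer to this convention. All picks and errors are independent. If $n_{\pm1}$ agents take action $\pm1$, the excess demand is $D=n_{-1}-n_{+1}$. The winning action is $y=\sgn D$, recorded as outcome 1 or 0, and each strategy's score changes by $a^\mu y$.

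Let $U^\nu$ be the sum of $y$ over all earlier visits to history $\nu$. Strategy $a$ then has score $a\cdot U$, so the {\em state} of the game is $(U,\mu)$. The history moves on the de Bruijn graph, which has two edges entering and two leaving each vertex. We call a run {\em Eulerian} as long as $|U^\nu|\le1$ for all $\nu$. The exits from each history then come in opposite pairs, and conservation of flow makes all edges equally frequent in the long run. This is the symmetric phase.

We first compute the demand in an arbitrary state, grouping tied strategies into levels as in Ref.~\cite{Lo}. Let $F(x)$ and $F_-(x)$ be the fractions of all $2^P$ strategies with score $\le x$ and $<x$. Put $Z=F^S$ and $Z_-=F_-^S$, and let $\phi(s)=e^{-c(1-s)}$ be the generating function of the limiting degree distribution. Three quantities are needed.

\noindent (1) The probability that an agent's best score is $x$ and all its neighbors do worse:
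\begin{equation}
\own(x)=(Z-Z_-)\,\phi(Z_-).
\end{equation}

\noindent (2) The probability that the best score among its neighbors is $x$ and the agent does no better:
\begin{equation}
\net(x)=Z\,[\phi(Z)-\phi(Z_-)].
\end{equation}

\noindent (3) The average $h(x)$ of $a^\mu\sgn U^\mu$ over strategies with score $x$.

Given its score, the chosen strategy is uniformly distributed within its level. Writing $V=\sum_x h\,\own$ and $W=\sum_x h\,\net$, we therefore have
\begin{equation}
\begin{gathered}
\langle D\rangle=-Nr\sgn U^\mu+O(1),\\
r=V-(2q-1)W .
\end{gathered}
\label{mean}
\end{equation}
The $O(1)$ term comes from replacing binomial degrees by Poisson degrees, and is uniform in $m$ and in the state. If $U^\mu=0$, then $\langle D\rangle=0$ by symmetry.

Suppose $U^\mu\ne0$. The ratios $\own/(F-F_-)$ and $\net/(F-F_-)$ increase strictly with $x$, because $s^S$ and $\phi(s^S)$ are increasing and strictly convex. Pairing each strategy with the one that differs from it only at $\mu$ then gives $V,W>0$. Hence $r$ changes sign at the threshold
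\begin{equation}
q_{\rm th}=\tfrac12\,(1+V/W).
\end{equation}
For $q<q_{\rm th}$ the state is {\em restoring}: the predicted outcome lowers $|U^\mu|$ by one. For $q>q_{\rm th}$ it is {\em repelling}: the predicted outcome raises $|U^\mu|$ by one. The threshold depends only on $\mu$ and on the ranking of the strategies, so for each $m$ there are finitely many thresholds.

This defines a {\em limiting walk}, which takes the predicted outcome when $U^\mu\ne0$ and uses the game's own outcome probabilities when $U^\mu=0$. We call the latter steps {\em tosses}. Fix $m$, and let $q$ differ from all thresholds. We prove below that:

\noindent (A) With probability tending to one, the game follows this walk up to time $e^{\kappa N}$, for some $\kappa>0$. In each state, $D=-Nr\sgn U^\mu+O(\sqrt N)$.

\noindent (B) For each $\eta>0$ there is a $\delta>0$ such that, for large $N$ and outside a set of disorder of probability $\eta$, every toss gives each outcome with probability at least $\delta$. This holds for all $q$.

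\noindent (C) Averaged over the disorder, the toss at the first visit to a history is fair and independent of the past.

\noindent Statements about infinite times refer to the limiting walk, and quoted probabilities are limits as $N\to\infty$.

{\bf Result 1.} {\em Let $z=2^{-S}$ and}
\begin{equation}
q_c=\frac{e^{c}-2z\,e^{cz}}{2\,[\,e^{c}-(1+z)\,e^{cz}+z\,]}\ .
\label{qc}
\end{equation}
{\em (a) If $q<q_c$, then with probability tending to one the run is Eulerian up to time $\exp(\kappa N/2^m)$, where $\kappa=\kappa(S,c,q)>0$. The memory may grow with $N$, provided $4^m/N\to0$.}

{\em (b) If $q>q_c$, a run started from $00\dots0$ or $11\dots1$ repeats that symbol up to time $e^{\kappa N}$ with probability tending to $1/2$, for any $m$. For fixed $m$ and any initial history, the run ceases to be Eulerian within a time that is bounded in probability as $N\to\infty$.}

To see this, note that in an Eulerian state with $U^\mu\neq0$, the values of $V$ and $W$ depend only on the number $k$ of non-zero components of $U$. For $k=1$ there are two levels, each containing half of the strategies, so
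\begin{equation}
\begin{aligned}
V_1&=(1-z)\phi(z)-z\phi(0),\\
W_1&=1-(1+z)\phi(z)+z\phi(0).
\end{aligned}
\end{equation}
The corresponding threshold is Eq.~(\ref{qc}). The central fact, proved below, is that no Eulerian state is less stable:
\begin{equation}
V_k/W_k\ \ge\ V_1/W_1\qquad\text{for all }k\ge1 .
\label{key}
\end{equation}
For $q<q_c$ all these states are thus restoring. Together with the fluctuation bounds given below, this proves (a).

For (b), the first toss repeats the symbol with probability $1/2$. From then on $U$ has a single non-zero component, the ranking never changes, and the state repels. Only one entry of each strategy is involved, so $m$ plays no role.

It remains to show that any Eulerian run from $\mu_0$ can be continued to a $k=1$ state. We use the last-exit argument of Ref.~\cite{BEST}. Choose $M$ larger than the number of exit pairs begun at any history, and a spanning tree directed towards $\mu_0$. Give each history $M$ pairs of opposite exits, starting with those already begun. Order the last pair so that each $\nu\ne\mu_0$ leaves for the last time along its tree edge. Since each history has $2M$ entrances and $2M$ exits, a walk following these lists can stop only at $\mu_0$, with all entrances to $\mu_0$ used. If all entrances to a history are used, its children in the tree have used all their exits, and hence all their entrances. By induction every list is exhausted, so $U=0$. The final step was therefore taken from a $k=1$ state.

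There are at most $n_0=P3^P$ Eulerian states, so a route of at most $n_0$ steps exists. Each step that is not a toss either follows this route or ends the Eulerian run. Since the $k=1$ state repels, (B) shows that the Eulerian run ends within any $n_0+1$ steps with probability at least $\delta^{n_0}/2$. This completes (b).

Equation (\ref{qc}) gives $q_c<1$ exactly when $e^c-2e^{cz}+2z>0$. This expression increases with $c$, is negative at $c=0$ and is positive at $c=1$. The transition therefore sets in below the percolation threshold $c=1$; for $S=2$ it requires $c\gtrsim0.60$. At high connectivity, $2q_c-1\simeq(1-z)e^{-c(1-z)}$.

\begin{table}[t]
\caption{$V$ and $W$ for $m=1$, $S=2$, each multiplied by $16e^c$. Here $\xi=e^{c/16}$.}
\label{VW}
\footnotesize
\begin{ruledtabular}
\begin{tabular}{cll}
Type & $V$ & $W$\\ \hline
$1$ & $12\xi^4-4$ & $16\xi^{16}-20\xi^4+4$\\
$-$ & $7\xi^9-5\xi^4+3\xi-1$ & $16\xi^{16}-25\xi^9+13\xi^4-5\xi+1$\\
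$2$ & $7\xi^9-1$ & $16\xi^{16}-16\xi^9-\xi+1$\\
$+$ & $7\xi^9+5\xi^4-3\xi-1$ & $16\xi^{16}-7\xi^9-13\xi^4+3\xi+1$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[t]
\caption{Phase diagram for $m=1$, $S=2$. Entries are the probabilities of the long-time states: Eulerian (E), irregular (Irr), frozen (F), alternating (AF) and period-four (Fi).}
\label{phases}
\begin{ruledtabular}
\begin{tabular}{llccccc}
Phase & Range & E & Irr & F & AF & Fi\\ \hline
I & $q<q_1$ & 1 & 0 & 0 & 0 & 0\\
II & $q_1<q<q_-$ & 0 & 1/2 & 1/2 & 0 & 0\\
III & $q_-<q<q_2$ & 0 & 0 & 1 & 0 & 0\\
IV & $q_2<q<q_+$ & 0 & 0 & 1/2 & 1/4 & 1/4\\
V & $q>q_+$ & 0 & 0 & 3/4 & 1/4 & 0
\end{tabular}
\end{ruledtabular}
\end{table}

We now take $m=1$ and $S=2$. At each step the outcome either {\em stays} equal to the previous one or {\em switches}. Let $u$ be the number of stays minus the number of switches made from the current history, and let $v$ be the same count for the other history. Up to signs these are the components of $U$. The two moves are
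\[
\text{stay: }(u,v)\to(u+1,v),\quad
\text{switch: }(u,v)\to(v,u-1).
\]
States with $u\ne0$ are of four types: type 1 has $v=0$, type $-$ has $|u|<|v|$, type 2 has $|u|=|v|$, and type $+$ has $|u|>|v|>0$.

For types $\pm$ there are four levels, with $16Z=1,4,9,16$. On these levels $h=(-1,-1,1,1)$ for type $+$ and $h=(-1,1,-1,1)$ for type $-$. For type 2 the middle levels merge and have $h=0$. This gives Table~\ref{VW}. We write $q_j$ and $r_j$ for the threshold and the value of $r$ of type $j$, so that $q_1=q_c$. The table shows that $2r_2=r_++r_-$.

{\bf Result 2.} {\em For $m=1$, $S=2$ and every $c>0$,}
\begin{equation}
q_1<q_-<q_2<q_+ .
\label{order}
\end{equation}
{\em The long-time states and their probabilities are those in Table~\ref{phases}. State F is $\dots0000\dots$ or $\dots1111\dots$, state AF is $\dots0101\dots$, and state Fi is $\dots11101110\dots$ or its complement. State Irr has equal frequencies of 0 and 1 but contains arbitrarily long repeats of a symbol.}

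Equation (\ref{order}) is proved below, and phase I is Result 1. In the other phases type 1 repels. By (C), the first toss leads with probability $1/2$ to $(1,0)$, which is frozen. Otherwise it leads to $(0,-1)$, and we follow the walk from there.

\noindent (II) Only type 1 repels. From $(0,-n)$, with $n\ge1$, a stay gives $(1,-n)\to(-n,0)\to(0,-n-1)$. A switch gives $(-n,-1)$, followed by $n$ stays which end at $(0,-1)$. By (B), $n$ returns to 1 infinitely often, makes excursions with exponentially bounded tails, and takes arbitrarily large values. Hence $U=O(\ln t)$ at time $t$, so both symbols have frequency $1/2$, while the repeats are unbounded. This is state Irr.

\noindent (III) Types 1 and $-$ repel. For each toss we list the path after a stay and then the path after a switch:
\begin{align*}
(0,-1):\ &(1,-1),(-1,0),(0,-2);\\
&(-1,-1),(0,-1).\\
(0,-2):\ &(1,-2),(2,-2),(-2,1),(-1,1),(0,1);\\
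&(-2,-1),(-1,-1),(0,-1).\\
(0,1):\ &(1,1),(1,0),\ \text{frozen};\\
&(1,-1),(-1,0),(0,-2).
\end{align*}
At most three consecutive tosses resulting in a stay suffice to freeze the walk. By (B), it freezes with probability one.

\noindent (IV) Only type $+$ restores. The toss at $(0,-1)$ is a first visit, so $(-1,-1)$ and $(1,-1)$ each have overall probability $1/4$. The first starts the sequence $(-n,-n)\to(-n,-n-1)\to(-n-1,-n-1)$, which consists of switches only and is state AF. The second starts
\begin{multline*}
(n,-n)\to(n+1,-n)\to(-n,n)\\
\to(n,-n-1)\to(n+1,-n-1).
\end{multline*}
The moves stay, switch, switch, stay repeat forever, giving state Fi.

\noindent (V) All types repel. State AF arises as before, but $(1,-1)\to(2,-1)\to\cdots$ is now frozen. This completes Table~\ref{phases}.

The standard deviation $\sigma_D$ of the demand on each periodic branch follows from (A). State F has $\sigma_D=O(\sqrt N)$. In state AF, $D/N$ alternates in sign with magnitudes $|r_2|$ and $|r_-|$. In state Fi it cycles, up to an overall sign, through $r_2,r_+,r_2,r_-$. Hence
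\begin{equation}
\frac{\sigma_D^{\rm AF}}{N}\to\frac{|r_2|+|r_-|}{2},\qquad
\frac{\sigma_D^{\rm Fi}}{N}\to\frac{r_+-r_-}{\sqrt8}.
\end{equation}
Phase V thus accounts for the upper (antiferromagnetic) and lower (ferromagnetic) branches seen in Ref.~\cite{CJH}, and fixes their weights at $1/4$ and $3/4$. In the same magnetic language, Fi is a ferrimagnet. The freezing probability is re-entrant, taking the values $0,\frac12,1,\frac12,\frac34$ as $q$ increases.

Evaluating Table~\ref{VW} gives $(q_1,q_-,q_2,q_+)\approx(0.76,0.84,0.87,0.89)$ at $c=1$ and $(0.59,0.64,0.65,0.66)$ at $c=2$. Since $(W_+-V_+)e^c/\xi^9$ increases with $\xi$, all five phases occur for every $c\ge1$. At these two values of $c$, the intermediate phases are narrower than $N^{-1/2}$ for the population $N=101$ of Ref.~\cite{CJH}. This may be why they were not resolved there.

At larger memory the periodic states include simple cycles of the de Bruijn graph. Confinement to short cycles was noted in Ref.~\cite{Jefferies} as a transient caused by large initial scores. Here it is sustained by the errors.

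{\bf Result 3.} {\em Fix $m$ and $S$.}

{\em (a) If $q$ exceeds all thresholds, the history performs an unbiased random walk until it first revisits a vertex, and then repeats the resulting loop forever.}

{\em (b) Let $\beta_k=1-(1-2^{-k})^S$. As $c\to\infty$, all states with $U^\mu\neq0$ and $k$ non-zero components satisfy}
\begin{equation}
2q_{\rm th}-1=\beta_k\,e^{-c\beta_k}\,[1+o(1)].
\label{bands}
\end{equation}
{\em For large $c$ the thresholds therefore form $2^m$ disjoint bands in $(\frac12,1)$, ordered by $k$. Let $q$ lie above band $K$ and below the next band, if there is one. Then the periodic states reached with positive probability are exactly the simple cycles of length $L\le K$.}

In case (a), each history keeps the outcome of its first visit, and (C) gives the claim.

For (b), put $b_k=1-\beta_k$, with $b_0=0$. The top level holds a fraction $2^{-k}$ of the strategies and has $h=1$. Every level holds a multiple of $2^{-k}$, so all lower levels have $Z\le b_k$ and $Z_-\le b_{k-1}$. Since $|h|\le1$,
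\[
|V-\beta_k\phi(b_k)|\le\phi(b_{k-1}),\qquad |W-1|\le2\phi(b_k).
\]
This gives Eq.~(\ref{bands}), and $\beta_k$ decreases strictly with $k$. For the stated $q$, a state thus repels precisely when $k\le K$.

By (B), a run with infinitely many tosses has probability zero of being eventually periodic. If there are finitely many tosses, $k$ cannot increase after the last one, so $k$ and the signs of $U$ eventually become constant. If this final $k$ exceeded $K$, then $\sum_\nu|U^\nu|$ would decrease forever, which is impossible. Hence $k\le K$ and each outcome is $\sgn U^\mu$. This is a fixed map on the histories, and its orbit enters a simple cycle of length at most $k$. Conversely, by (C) the walk starts on a given simple cycle of length $L\le K$ and follows it once round with probability $L2^{-m-L}$. It then repeats that cycle forever. This proves (b).

The de Bruijn graph contains simple cycles of every length from 1 to $2^m$ \cite{Lempel}. Each band therefore adds exactly one new period.

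Three technical points remain. The first is Eq.~(\ref{key}). In an Eulerian state, symmetry among the $k$ non-zero components gives $h(x)=x/k$. Hence $kV_k=\int_0^k V(s)\,ds$, where
\[
V(s)=\sum_{x>s}\own(x)-\sum_{x<-s}\own(x),
\]
and similarly for $W$. Fix a non-integer $s\in(0,k)$. Let $\tau\in(0,\frac12]$ be the fraction of strategies scoring above $s$, which is also the fraction scoring below $-s$. Set $\alpha=\tau^S$, $b=(1-\tau)^S$ and $\beta=1-b$, and define
\begin{equation}
\begin{aligned}
\hat V(\tau)&=\beta\phi(b)-\alpha\phi(0),\\
\hat W(\tau)&=1-\phi(b)-\alpha[\phi(\alpha)-\phi(0)].
\end{aligned}
\end{equation}
At $\tau=\frac12$ these equal $V_1$ and $W_1$. Because $\own+\net=Z\phi(Z)-Z_-\phi(Z_-)$, the sums telescope:
\[
V(s)+W(s)=1-b\phi(b)-\alpha\phi(\alpha)=\hat V+\hat W .
\]

Number the levels above $s$ from the top. Let $\pi_j^+$ be the value of $Z-Z_-$ on level $j$, and $\pi_j^-$ its value on the mirror level below $-s$. Convexity of $F\mapsto F^S$ gives $\pi_j^+\ge\pi_j^-$. On these two levels $Z_-$ equals $b+\sum_{l>j}\pi_l^+$ and $\sum_{l<j}\pi_l^-$, respectively. Convexity of $\phi$, with $b\ge\alpha$, then yields
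\[
V(s)-\hat V\ge\sum_{j<l}\big[\phi'(b)\,\pi_j^+\pi_l^+-\phi'(\alpha)\,\pi_j^-\pi_l^-\big]\ge0 .
\]
It follows that $W(s)\le\hat W$ as well.

Next we show that $\hat W/\hat V$ increases with $\tau$. Put $A=(e^{c\beta}-1)/\beta$, $B=e^{c\alpha}-1$ and $\theta=(\alpha/\beta)e^{-cb}<1$. Then $\hat V=\beta\phi(b)(1-\theta)>0$ and
\begin{equation}
\frac{\hat W}{\hat V}=A+\frac{\theta\,(A-B)}{1-\theta}.
\label{ratio}
\end{equation}
The function $A$ increases with $\tau$. Primes now denote $\tau$-derivatives. Since $\beta$ is concave and vanishes at $\tau=0$, we have $\beta'/\beta\le1/\tau$, so
\[
(\ln\theta)'\ge(S-1)/\tau+c\beta'>0 .
\]
Since $\beta\ge\alpha$, we have $A\ge B/\alpha$, and so $A-B\ge B(1-\alpha)/\alpha$. Using $xe^x/(e^x-1)\le1+x$,
\[
-[\ln(A-B)]'\le\frac{B'}{A-B}\le\frac{(1+c\alpha)\alpha'}{1-\alpha}
\le\frac{S}{3\tau}+\frac{c\beta'}{3}.
\]
The last step uses $\alpha\le\frac14$ and $\alpha'=S\alpha/\tau\le\beta'$. For $S\ge2$ the right side is smaller than $(\ln\theta)'$. Thus $A$, $\theta$ and $\theta(A-B)$ all increase, and so does Eq.~(\ref{ratio}). With $\rho=V_1/W_1$ we conclude that $V(s)-\rho W(s)\ge\hat V-\rho\hat W\ge0$. Integrating over $s$ proves Eq.~(\ref{key}).

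The second point is the control of fluctuations. In a given state, let $\bar D$ be the mean of $D$ at fixed disorder, and let $d_i$ be the degree of agent $i$. Changing that agent's strategies alters $\bar D$ by at most $2(d_i+1)$. The bounded-differences inequality \cite{McD} therefore gives, on a fixed network,
\begin{equation}
\Pr\big(|\bar D-\tilde D|>\lambda\big)\le2\exp\Big[-\frac{\lambda^2}{2\sum_i(d_i+1)^2}\Big],
\label{mcd}
\end{equation}
where $\tilde D$ is the average of $\bar D$ over strategies. The sum $\sum_i(d_i+1)^2$ has mean $O(N)$, and its ratio to $N$ converges in probability to a constant.

Moreover $\tilde D=\sum_i g(d_i)$ for some function with $|g|\le1$. Two degrees are independent once the link between the two agents is specified, so each covariance in this sum is at most $4p$. Hence $\tilde D$ has variance $O(N)$. For fixed $m$ there are finitely many rankings. Outside a set of disorder of probability $\eta$, we thus have $|\bar D-\langle D\rangle|\le C_\eta\sqrt N$ in all states at once.

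At fixed disorder and state the actions are independent, and Hoeffding's inequality \cite{Hoeffding} bounds $\Pr(|D-\bar D|>\lambda)$ by $2e^{-\lambda^2/2N}$. A union bound over timesteps gives (A).

For (B), consider the isolated agents whose strategies agree at every history except $\mu$, and disagree at $\mu$. With probability tending to one, they form a fraction of the population that is bounded away from zero. When $U^\mu=0$, each takes either action with probability at least $1/S$. Thus $D$ has variance of order $N$ while $|\bar D|\le C_\eta\sqrt N$, and the Berry--Esseen theorem gives (B).

For (C), reverse entry $\mu$ of every strategy. This preserves the law of the disorder and of everything before the first visit to $\mu$, and it reverses $D$ at that visit.

To let $m$ grow in Result 1(a), note that Eq.~(\ref{key}) implies $r_k\ge(1-q/q_c)(V_k+W_k)$. The quantity $k(V_k+W_k)$ is the mean best score in a neighborhood. It is at least the mean of the larger of two independent scores, which is at least
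\[
\tfrac12\langle|x|\rangle\ge\tfrac12\langle x^2\rangle^{3/2}\langle x^4\rangle^{-1/2}\ge\sqrt{k/12}.
\]
Hence $r_k\ge\gamma/\sqrt P$, with $\gamma=(1-q/q_c)/\sqrt{12}$. Take $\lambda=\gamma N/(4\sqrt P)$. Up to sign, $\tilde D$ depends only on $k$, so Chebyshev's inequality gives $|\tilde D-\langle D\rangle|\le\lambda$ for all $k$, except with probability $O(P^2/N)$. Summing Eq.~(\ref{mcd}) over at most $P3^P$ states also gives a vanishing probability when $P^2/N\to0$. For the remaining disorder, each restoring step fails with probability at most $2e^{-\gamma^2N/(32P)}$. Result 1(a) follows with $\kappa=\gamma^2/64$.

The third point is Eq.~(\ref{order}). With the normalization of Table~\ref{VW}, we find $V_-W_1-V_1W_-=8\xi Q_1$ and $V_+W_--V_-W_+=2\xi Q_2$, where
\begin{align*}
Q_1={}&14\xi^{24}-34\xi^{19}+6\xi^{16}+6\xi^{15}+20\xi^{12}\\
&-9\xi^8-7\xi^7+5\xi^3-1,\\
Q_2={}&80\xi^{19}-63\xi^{17}-48\xi^{16}+11\xi^{12}+20\xi^9\\
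&+9\xi^8-5\xi^4-8\xi^3+3\xi+1 .
\end{align*}
For $\xi>1$, expand $Q_i/(\xi-1)^2$ in descending powers of $\xi$. The coefficients are obtained by taking running sums twice. For $Q_1$ they are 14, 28, 42, 56, 70, 50, 30, 10, $-4$, $-12$, $-20$, $-28$, $-16$, $-4$, 8, 20, 23, 19, 15, 11, 7, 8, 9, and then 10 forever. For $Q_2$ they are 80, 160, 177, 146, 115, 84, 53, 33, 13, $-7$, $-7$, 2, 11, 20, 29, 33, 29, 25, and then 24 forever. In each case the negative coefficients are outweighed by the positive ones before them, which multiply higher powers of $\xi$. Hence $Q_1,Q_2>0$, and $q_1<q_-<q_+$. Since $2r_2=r_++r_-$, the threshold $q_2$ lies strictly between $q_-$ and $q_+$.

Some questions remain open. We have not treated $q$ exactly at a threshold, the stability of the Eulerian phase when $4^m$ is comparable to or larger than $N$, or all the intermediate states for $m\ge2$. Within these limits, the error rate at which symmetry is first broken depends only on the connectivity and the number of strategies. A longer memory leaves this boundary unchanged, and instead enlarges the set of ordered states that the errors can produce.

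\end{document}
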